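\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\O{\mathcal O}
\def\CC{\mathcal C}\def\HH{\mathcal H}\def\UU{\mathcal U}\def\E{\mathbf E}
\def\re{\mathop{\rm Re}\nolimits}\def\im{\mathop{\rm Im}\nolimits}
\def\la{\langle}\def\ra{\rangle}\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Resonance widths at arbitrary eigenvalues]{Resonance widths for Helmholtz resonators at arbitrary eigenvalues of the cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Helmholtz resonator with straight neck near an arbitrary eigenvalue of its cavity. The eigenvalue may be multiple, and the neck may meet the nodal sets. If the cavity is analytic near the neck, every width has an asymptotic equivalent, whose exponential rate is given by one of the transverse frequencies of the neck. For a smooth cavity in dimension $n\geq3$ and a generic cross section, only the lowest frequency occurs. For an arbitrary smooth cavity and an arbitrary section, we show by an example that the rate may fail to exist.
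\end{abstract}

\maketitle

\section{Introduction}

A Helmholtz resonator is obtained by opening a cavity to the exterior through a tube of length $L$ and cross section $\eps D$. When $\eps$ is small, each Dirichlet eigenvalue $\lambda_0$ of the cavity gives rise to resonances $\rho(\eps)$ close to it \cite{Be}, and their widths $|\im\rho(\eps)|$ are exponentially small \cite{HM}.

Matching lower bounds were found by Martinez and N\'ed\'elec \cite{MN1,MN2} in particular geometries. For a general straight neck, Duyckaerts, Grigis and Martinez proved that
\be\label{old}
\lim_{\eps\to0_+}\eps\ln|\im\rho(\eps)|=-2\alpha_0L,
\ee
where $\alpha_0^2$ is the first Dirichlet eigenvalue of $D$. They treated the ground state in \cite{DGM1}, and in \cite{DGM2} every simple eigenvalue whose nodal set avoids the neck. Under similar hypotheses, the exact size of the transmitted wave in a flat dumbbell is computed in \cite{AFT}. For a tube attached to a flat wall, the polynomial shift of the eigenvalues is known without the nodal hypothesis \cite{FO} and without simplicity \cite{AO}.

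Formula \eqref{old} is not always true: in a symmetric resonator, an odd state does not excite the lowest mode of the neck. The natural statement without hypotheses on $\lambda_0$ is that, for every resonance, the limit exists and equals $-2\alpha_kL$ for some eigenvalue $\alpha_k^2$ of $D$.

We prove this statement when the cavity is real analytic near the foot of the neck. We also identify the indices $k$ and obtain an equivalent of each width (Theorem \ref{main}). For smooth cavities in dimension $n\geq3$, both hypotheses of \cite{DGM2} can be dropped if $D$ is generic (Theorem \ref{generic}). For smooth cavities and arbitrary $D$, the statement is false in every odd dimension (Theorem \ref{counter}). We do not know whether it also fails in even dimensions.

The main difficulty is that an asymptotic expansion cannot tell whether the amplitude of a transverse mode is zero or only $\O(\eps^\infty)$, while the rate depends on this distinction. The same is true of the gaps between the branches issued from a multiple eigenvalue. We show that, for an analytic wall, the relevant expansions in $\eps$ and $\eps\ln\eps$ \emph{converge}. To do so we let $\eps$ turn once around the origin, by means of a local version of the complex dilations of \cite{AC}. This convergence is in the spirit of the analytic calculus of \cite{Bo}. For convergent expansions in other singular perturbations, obtained by layer potentials, see \cite{CDDM} and its references.

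Section 2 contains the statements, and Section 3 a reduction to a finite matrix. The convergence is proved in Section 4, and a lower bound on the radiated flux in Section 5. The proof of the main theorem is completed in Section 6. Sections 7 and 8 deal with smooth cavities.

\section{Assumptions and results}

The geometry is that of \cite{DGM2}. Let $n\geq2$, and let $\CC,\mathcal B\subset\R^n$ be smooth bounded open sets, with $\CC$ connected, $\mathcal B$ contractible and $\overline\CC\subset\mathcal B$. The exterior $\E:=\R^n\setminus\overline{\mathcal B}$ is then connected. Write $x=(x_1,x')$. We assume that $0\in\partial\CC$, that $M_0:=(L,0)\in\partial\mathcal B$ with $L>0$, and that the open segment between these points lies in $\mathcal B\setminus\overline\CC$ and is transversal to both boundaries at its ends. Thus
$$
\CC=\{x_1<g(x')\}\ \text{near }0,\qquad \E=\{x_1>L+g_+(x')\}\ \text{near }M_0,
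$$
with $g(0)=g_+(0)=0$. Let $D\ni0$ be a smooth bounded domain of $\R^{n-1}$. With $\eps_0>0$ small and fixed, the resonator is
$$
\Omega(\eps):=\CC\cup\big((-\eps_0,L+\eps_0)\times\eps D\big)\cup\E .
$$
Its resonances are those of the Dirichlet Laplacian, defined by complex dilation at infinity and repeated according to multiplicity.

Let $\alpha_0^2<\alpha_1^2<\dots$ be the \emph{distinct} Dirichlet eigenvalues of $D$, with $\alpha_k>0$. Let $\pi_k$ be the spectral projections, and $\varphi_0>0$ the normalised ground state.

Let $\lambda_0$ be any Dirichlet eigenvalue of $\CC$, let $m$ be its multiplicity, and let $\UU$ be a small disc centred at $\lambda_0$. For small $\eps$ there are exactly $m$ resonances in $\UU$ (see \cite{HM}, or Proposition \ref{red}).

We denote by $\widehat\CC(\eps)$ the cavity with an infinite neck, obtained by gluing abstractly the tube $\{x'\in\eps D,\ x_1\geq g(x')\}$ to $\CC$. Consider its $L^2$ Dirichlet eigenfunctions $v$ with eigenvalue in $\UU$ such that $\pi_iv(x_1,\eps\,\cdot)=0$ for all $i<k$ and $x_1\geq L$. Let $m_k(\eps)$ be the dimension of their span.

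\begin{theorem}\label{main}
Assume that $\partial\CC$ is real analytic near $0$. Then the resonances in $\UU$ can be labelled $\rho_1(\eps),\dots,\rho_m(\eps)$ so that, as $\eps\to0_+$,
$$
\im\rho_j(\eps)=-(C_j+o(1))\,\eps^{p_j}|\ln\eps|^{q_j}\,e^{-2\alpha_{k_j}L/\eps},
$$
with $C_j>0$, $p_j,q_j\in\mathbb Q$ and integers $k_j\geq0$. Moreover, for each $k$ and all small $\eps$, one has $\#\{j\,;\,k_j\geq k\}=m_k(\eps)$. In particular, the indices $k_j$ do not depend on $L$ or on $\mathcal B$.
\end{theorem}

Arbitrarily large indices occur: see Remark \ref{ball}. In the next statement, the set of sections $D$ carries the $C^\infty$ topology.

\begin{theorem}\label{generic}
Let $n\geq3$, and let $\partial\CC$ be only smooth. For an open dense set of sections $D$, all the $m$ resonances in $\UU$ satisfy \eqref{old}. Hence, for a residual set of sections, this holds at every eigenvalue of $\CC$.
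\end{theorem}

This follows from an explicit criterion, valid for all $n\geq2$, which contains the main theorem of \cite{DGM2} (Proposition \ref{crit}).

\begin{theorem}\label{counter}
For every odd $n\geq3$, there are a resonator as above, with $D$ a ball, and a simple eigenvalue $\lambda_0$, such that the set of limit points of $\eps\ln|\im\rho(\eps)|$ as $\eps\to0_+$ is the whole interval $[-2\alpha_1L,-2\alpha_0L]$.
\end{theorem}

\section{Background and reduction}

In this section both boundaries are only smooth. We set $\tau_k:=e^{-\alpha_kL/\eps}$. Pairings are bilinear, and $^\top$ denotes transposition. Estimates are meant for small $\eps$, uniformly in $z\in\UU$, and we shrink $\UU$ when necessary.

An operator-valued function of $(\eps,z)$, continuous in $\eps\geq0$ and holomorphic in $z$, is called
\begin{itemize}
\item \emph{convergent} if it equals $\Phi(\eps,\eps\ln\eps,z)$ with $\Phi$ holomorphic near $(0,0,\lambda_0)$;
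\item \emph{regular} if, for every $N$, it differs from a convergent function by $\O(\eps^N)$.
\end{itemize}
Both classes are stable under sums and products, and under inversion when the value at $(0,\lambda_0)$ is invertible.

Let $X$ be the space of functions in $H^{1/2}(\R^{n-1})$ supported in $\overline D$. It is also the domain of $(-\Delta_D)^{1/4}$. For $f\in X$ we put $f_\eps(x'):=\eps^{1-n/2}f(x'/\eps)$, and we regard $f_\eps$ as a function on $\partial\CC$ or $\partial\E$, supported in the aperture. This scaling preserves Dirichlet integrals.

\smallskip\noindent{\bf The exterior.} Since $\E$ has no positive resonance, for $z\in\UU$ there is a unique outgoing solution $v$ of $(\Delta+z)v=0$ in $\E$ with trace $f_\eps$. Define $A_+:X\to X'$ by $\la A_+f,f'\ra:=\int_{\partial\E}\partial_\nu v\,f'_\eps\,dS$. Here and below, $\nu$ is the outer normal of the region considered.

\smallskip\noindent{\bf The cavity.} Let $u=(u_1,\dots,u_m)$ be a real orthonormal basis of the eigenspace, and $q_z(v,v'):=\int_\CC(\nabla v\cdot\nabla v'-zvv')$. Let $\mathcal Pf\in H^1(\CC)$ be the unique function with trace $f_\eps$ which is $L^2$-orthogonal to the $u_i$ and $q_z$-orthogonal to $H^1_0(\CC)\cap\{u_i\}^\perp$. Define $A_-:X\to X'$ and $b:\C^m\to X'$ by
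$$
\la A_-f,f'\ra:=q_z(\mathcal Pf,\mathcal Pf'),\qquad \la b\xi,f\ra:=\int_{\partial\CC}\partial_\nu(\xi\cdot u)\,f_\eps\,dS .
$$
Green's formula gives
\begin{multline}\label{form}
q_z(\xi\cdot u+\mathcal Pf,\ \xi'\cdot u+\mathcal Pf')\\
=(\lambda_0-z)\,\xi\cdot\xi'+\la b\xi,f'\ra+\la b\xi',f\ra+\la A_-f,f'\ra .
\end{multline}
Thus the solutions in $\CC$ with trace $f_\eps$ are the functions $\xi\cdot u+\mathcal Pf$ with $(z-\lambda_0)\xi=b^\top f$, and their rescaled normal derivative on the aperture is $A_-f+b\xi$. For $z\neq\lambda_0$, the rescaled Dirichlet-to-Neumann operator of $\CC$ is $A_-+(z-\lambda_0)^{-1}bb^\top$. We recover $A_-$ from it by a Cauchy integral over a circle around $\lambda_0$.

\begin{lemma}\label{smooth}
The operators $A_\pm$ are regular. At $\eps=0$ they are the Dirichlet-to-Neumann forms of the Laplace equation in the tangent half-spaces, which are coercive on $X$.
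\end{lemma}

\begin{proof}
In the coordinates $x'$, a Dirichlet-to-Neumann operator is a classical pseudodifferential operator of order one \cite[Chapters 7 and 9]{Ta}. Its symbol $\sigma$ is holomorphic in $z$. Its principal symbol at $x'=0$ is that of the tangent half-space, and is at least $c|\eta|$. After scaling, the symbol is $\eps\sigma(\eps Y',\eta/\eps)$.

Expand $\sigma$ to order $N$ in its first variable. The remainder and its $Y'$-derivatives are $\O(\eps^N\la\eta\ra)$, so it contributes $\O(\eps^N)$ in $\mathcal L(X,X')$. The other terms are of the form $\eps^{|\beta|+1}\int s(\eta/\eps)h(\eta)\,d\eta$, where $h(\eta)=\widehat f(\eta)\,\widehat{Y'^\beta f'}(-\eta)$ is entire and $s$ is a classical symbol. For $\eta\ne0$ we have $s=\sum_{j<N}s_j+\O(|\eta|^{1-N})$, with $s_j$ homogeneous of degree $1-j$.

On $\{|\eta|<1\}$, subtract from $h$ its Taylor polynomial of degree $N$. What is left of $h$ contributes a polynomial in $\eps$, up to $\O(\eps^N)\|f\|\,\|f'\|$. A subtracted monomial $\eta^\gamma$ contributes a multiple of
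$$
\eps^{|\beta|+|\gamma|+n}\int_{|\eta|<1/\eps}s(\eta)\,\eta^\gamma\,d\eta .
$$
This has an expansion in nonnegative powers of $\eps$, plus one term in $\eps^{|\beta|+|\gamma|+n}\ln\eps$. The limit $\eps=0$ is obtained by dominated convergence.
\end{proof}

\noindent{\bf The neck.} Use the variable $Y=x/\eps$, and cut the neck at $Y_1=C_0$ and $Y_1=L/\eps-C_0$, with $C_0$ large and fixed. This gives two short end pieces and a cylinder of length $\ell=L/\eps-2C_0$.

Let $Q_\pm:X^2\to(X')^2$ be the Dirichlet-to-Neumann operators of $-\Delta-\eps^2z$ on the end pieces, with zero lateral data. The sign $-$ refers to the side of the cavity. The first component refers to the aperture and the second to the flat section. A change of variables affine in $Y_1$ maps each piece onto $(0,1)\times D$, with coefficients smooth in $\eps$ up to $\eps=0$. So $Q_\pm$ are regular, and so is $\eps^{-n/2}b$. If $g$ is analytic, $Q_-$ and $\eps^{-n/2}b$ are holomorphic in $(\eps,z)$.

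Put $\Theta:=(-\Delta_D-\eps^2z)^{1/2}$ and $T:=e^{-\ell\Theta}$. On the range of $\pi_k$, the operator $\tau_k^{-1}T$ is a nonvanishing holomorphic function of $(\eps,z)$, and $\|T\sum_{j\geq k}\pi_j\|=\O(\tau_k)$. The symmetric operators
$$
M_\pm:=Q_\pm+{\rm diag}(A_\pm,\Theta)
$$
are coercive at $\eps=0$, so their inverses $G^\pm=(G^\pm_{ij})$ are regular. We set
\begin{gather*}
w:=G^-_{21}b,\qquad W:=Tw,\qquad R_\pm:=2G^\pm_{22}\Theta-1,\\
S:=2\Theta R_+,\qquad \widetilde S:=S(1-TR_-TR_+)^{-1}=S+\O(\tau_0^2).
\end{gather*}

\begin{proposition}\label{red}
Define the $m\times m$ matrices
$$
F_0:=z-\lambda_0+b^\top G^-_{11}b,\qquad F:=F_0+W^\top\widetilde SW .
$$
The resonances in $\UU$ are the zeros of $\det F$, with multiplicities, and there are $m$ of them. The eigenfunctions of $\widehat\CC(\eps)$ with eigenvalue $\mu\in\UU$ correspond bijectively to the vectors $\xi\in\ker F_0(\mu)$, and their rescaled trace on $\{Y_1=C_0\}$ is $-w(\mu)\xi$.
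\end{proposition}

\begin{proof}
In the cylinder, a solution has the form $e^{-s\Theta}\phi_-+e^{-(\ell-s)\Theta}\phi_+$, $0<s<\ell$. Its traces are $\psi_\pm=\phi_\pm+T\phi_\mp$. If $f_\pm$ are the traces on the apertures, the matching of the normal derivatives reads
$$
M_-(f_-,\psi_-)=(-b\xi,\,2\Theta T\phi_+),\qquad M_+(f_+,\psi_+)=(0,\,2\Theta T\phi_-).
$$
Hence $\phi_+=R_+T\phi_-$ and $\phi_-=R_-T\phi_+-w\xi$, which gives $T\phi_-=-(1-TR_-TR_+)^{-1}W\xi$. The remaining equation $(z-\lambda_0)\xi=b^\top f_-$ becomes $F\xi=0$.

This computation identifies $-F$ with the Schur complement, on the span of the $u_i$, of the form of the dilated operator $-\Delta-z$. The eliminated block is holomorphic and invertible, so multiplicities agree \cite[Appendix C]{DZ}. Since $F=z-\lambda_0+\O(\eps^n)$, there are $m$ zeros by Rouch\'e's theorem. For $\widehat\CC(\eps)$, take $\phi_+=0$.
\end{proof}

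The operators $F_0$, $w$ and $W$ are real for real $z$. By Cauchy's inequalities,
\be\label{der}
\partial_zF_0=I+\O(\eps^n),\qquad\partial_zF=I+\O(\eps^n).
\ee

At $\eps=0$, the operator $G^-$ describes the junction $\Pi:=\{Y_1<\nabla g(0)\cdot Y'\}\cup(\R\times D)$. For a polynomial $P(Y')$, let $U_P\in\dot H^1_0(\Pi)$ be the finite energy function such that $-\Delta U_P$ is the measure $P\,dY'$ on the aperture. Then $G^-_{11}P$ and $G^-_{21}P$ are the traces of $U_P$ on the aperture and on $\{Y_1=C_0\}$. The maximum principle gives $U_1>0$. Therefore
\be\label{kappa}
\kappa:=G^-_{12}\big|_{\eps=0}\,\varphi_0\quad\text{satisfies}\quad\int_D\kappa=\la\varphi_0,G^-_{21}1\ra>0 .
\ee

\section{Convergence of the expansion of $A_-$}

\begin{proposition}\label{conv}
If $g$ is analytic near $0$, then $A_-=A_0+\eps^n\ln\eps\,A_1$, with $A_0$ and $A_1$ holomorphic in $(\eps,z)$ near $(0,\lambda_0)$. Consequently $F_0$ and $\eps^{-n/2}w$ are convergent.
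\end{proposition}

In the coordinates $y=(x_1-g(x'),x')$, the cavity is locally the half-ball $H_r:=\{|y|<r,\ y_1<0\}$, and
$$
q_z(v,v')=\int(\Gamma(y)\nabla v\cdot\nabla v'-zvv')\,dy,
$$
with $\Gamma$ analytic and positive definite. We only use radii so small that $q_z$ is coercive on $H^1_0(H_r)$ for $|z-\lambda_0|<1$.

Consider a symmetric differential form $\tilde q_z$ of order one on a domain that coincides with $\{y_1<0\}$ near $0$, and assume that its Dirichlet problem is uniquely solvable. Its rescaled Dirichlet-to-Neumann form is $(f,f')\mapsto\tilde q_z(v,v')$, where $v,v'$ are the solutions with boundary values $f_\eps,f'_\eps$. For $q_z$ on $H_r$, we denote it by $\Lambda^r(\eps,z)$.

\begin{lemma}\label{local}
Assume that the domain of $\tilde q_z$ contains $H_r$ as a boundary patch, that $\tilde q_z=q_z$ there, and that $\tilde q_z$ is holomorphic, with uniquely solvable Dirichlet problem, for $z$ in an open subset of $\{|z-\lambda_0|<1\}$. If $\widetilde\Lambda$ is its rescaled Dirichlet-to-Neumann form, then $\eps^{-n}(\widetilde\Lambda-\Lambda^r)$ is holomorphic for $\eps$ near $0$ and $z$ in this set.
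\end{lemma}

\begin{proof}
Let $v,v'$ be the solutions in $H_r$, and $\omega:=H_r\setminus\overline{H_{r/2}}$. Let $\chi\in C_0^\infty(\{|y|<r\})$ be equal to $1$ for $|y|\leq r/2$, and set
$$
\la Kv,h\ra:=\int_\omega\Gamma\nabla\chi\cdot(v\nabla h-h\nabla v).
$$
For $h$ with zero trace we have $\tilde q_z(\chi v,h)=\la Kv,h\ra$. So the solution for $\tilde q_z$ is $\chi v-\widetilde RKv$, where $\widetilde R:H^{-1}\to H^1_0$ is the inverse of $\tilde q_z$. It follows that
$$
(\widetilde\Lambda-\Lambda^r)(f,f')=\int_\omega(\Gamma\nabla\chi\cdot\nabla\chi)\,vv'-\la Kv',\widetilde RKv\ra .
$$
It therefore suffices to show that the map $f\mapsto\eps^{-n/2}v|_\omega\in H^1(\omega)$ is holomorphic in $(\eps,z)$.

Given $\phi\in H^1(\omega)'$, let $h\in H^1_0(H_r)$ solve $q_z(h,\cdot)=\phi$. By Green's formula,
$$
\la\phi,v\ra=-\eps^{n/2}\int_Df(Y')\,\partial_\nu h(0,\eps Y')\,dY',
$$
where $\partial_\nu$ is the conormal derivative. In $H_{r/2}$, the function $h$ solves a homogeneous elliptic equation with analytic coefficients, and it vanishes on the flat boundary. Analytic regularity up to the boundary \cite{MoNi} gives $|\partial^\beta h|\leq C^{|\beta|+1}\beta!\,\|\phi\|$ near $0$, uniformly in $z$. The Taylor series of $\partial_\nu h$ then gives a norm convergent series in $\eps$, with coefficients holomorphic in $z$.
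\end{proof}

\begin{proof}[Proof of Proposition \ref{conv}]
Let $r,\delta>0$ be small. If $r_1\ll r$, there is a smooth radial function $\eta$ with values in $[0,1]$, equal to $1$ for $|y|\leq r_1$ and to $0$ near $|y|=r$, such that $|y|\,|\nabla\eta|\leq\delta$.

For real $t$ with $|t|<10$, the map $\Phi_t(y):=e^{t\eta(y)}y$ is a diffeomorphism of $\overline{H_r}$. Pull $q_z$ back by the map $v\mapsto(e^{(1-n/2)t\eta}v)\circ\Phi_t^{-1}$. With
$$
B:=I+t\,y\,(\nabla\eta)^\top,\qquad \nabla_t:=(B^\top)^{-1}\big(\nabla+(1-\tfrac n2)\,t\,\nabla\eta\big),
$$
the result is
$$
q_{z,t}(v,v')=\int_{H_r}\big(\Gamma(e^{t\eta}y)\nabla_tv\cdot\nabla_tv'-ze^{2t\eta}vv'\big)\det B\,dy .
$$
For $r$ and $\delta$ small, this formula is holomorphic in the complex disc $|t|<10$. On $H^1_0(H_r)$, Hardy's inequality gives $\|v\nabla\eta\|\leq\delta\|v/y_1\|\leq2\delta\|\nabla v\|$. Hence $q_{z,t}-q_z=\O(r+\delta)$ as forms on this space, and $q_{z,t}$ is uniformly coercive. Its rescaled Dirichlet-to-Neumann form $\Lambda_t(\eps,z)$ is thus holomorphic in $(t,z)$. It is also uniformly bounded, because $\|f_\eps\|_{H^{1/2}}\leq C\|f\|_X$.

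For real $t$, the map above sends $f_\eps$ to $f_{e^t\eps}$, so that $\Lambda_t(\eps,z)=\Lambda^r(e^t\eps,z)$. Consequently $\mathcal N(s):=\Lambda^r(e^s,z)$ extends to a bounded holomorphic function on a half-strip $\{\re s<s_0,\ |\im s|<10\}$, and $\mathcal N(s+2\pi i)=\Lambda_{2\pi i}(e^s,z)$ for real $s$.

Now $q_{z,2\pi i}$ and $q_{z,0}$ both coincide with $q_z$ on $H_{r_1}$. Applying Lemma \ref{local} to each of them, we obtain
$$
\mathcal N(s+2\pi i)-\mathcal N(s)=2\pi i\,e^{ns}A_1(e^s,z),
$$
with $A_1$ holomorphic near $\eps=0$. The function $\mathcal N(s)-se^{ns}A_1(e^s,z)$ is then bounded and $2\pi i$-periodic. By Riemann's theorem on removable singularities, it is holomorphic in $\eps=e^s$ near $0$.

So $\Lambda^r$ has the required form. By Lemma \ref{local}, the same holds for the operator of $\CC$ when $z$ is near a small circle around $\lambda_0$. The Cauchy integral then gives the result for $A_-$.
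\end{proof}

\section{Positivity of the radiated flux}

No analyticity is needed in this section.

\begin{lemma}\label{flux}
For every finite-dimensional subspace $X_0\subset X$ there is $N$ such that, for $\eps$ small and $z$ real and close to $\lambda_0$,
$$
\im\la S\phi,\overline\phi\ra\geq\eps^N\|\phi\|^2\qquad(\phi\in X_0).
$$
The left-hand side is nonnegative for all $\phi\in X$.
\end{lemma}

\begin{proof}
Let $(f,\psi):=G^+(0,2\Theta\phi)$. Since $Q_+$ and $\Theta$ are real and symmetric, Green's formula in $\E$ gives
$$
\im\la S\phi,\overline\phi\ra=-\im\la A_+f,\overline f\ra=\sqrt z\,\|v_\infty\|^2_{L^2(\mathbb S^{n-1})},
$$
where $v_\infty$ is the far field of the outgoing solution with trace $f_\eps$. We have
$$
v_\infty=\eps^{n/2}\int_Df(Y')\,e_z(\eps Y')\,dY',
$$
where $e_z(x')\in L^2(\mathbb S^{n-1})$ is the far field of the Poisson kernel. It is smooth in $(x',z)$.

At $\eps=0$, the map $\phi\mapsto f$ is injective. Indeed, if $f=0$, the solution in the end piece has zero Cauchy data on the aperture. It then vanishes, so $\psi=0$ and $\phi=0$. Since polynomials are dense, there is $M$ such that the moments $\mathfrak m_\beta:=\int fY'^\beta dY'$ satisfy $\sum_{|\beta|\leq M}|\mathfrak m_\beta|\geq c\|\phi\|$ on $X_0$. This persists for small $\eps$.

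The vectors $\partial^\beta e_{\lambda_0}(0)$ are linearly independent. Indeed, a combination of them is the far field of an outgoing solution whose boundary value is a distribution supported at $M_0$. If this far field vanishes, the solution vanishes in $\E$ by Rellich's lemma and unique continuation, and so does the distribution. Taylor's formula now gives
$$
\|v_\infty\|\geq\eps^{n/2}\Big(c\sum_{|\beta|\leq M}\eps^{|\beta|}|\mathfrak m_\beta|-C\eps^{M+1}\|\phi\|\Big)\geq c'\eps^{n/2+M}\|\phi\| .
$$
\end{proof}

\begin{lemma}\label{width}
Let $\rho\in\UU$ and $F(\rho)\xi=0$ with $|\xi|=1$. For each $k$ there are $N$ and $C$ such that
$$
\eps^N\tau_k^2\,\|\pi_kw(\re\rho)\xi\|^2-C\tau_{k+1}^2\leq|\im\rho|\leq C\tau_0^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{der}, $F(\rho)=F(\re\rho)+i\im\rho\,(I+o(1))$. The imaginary part of $\overline\xi\cdot F(\rho)\xi=0$ gives
$$
-(1+o(1))\im\rho=\im\la\widetilde S\phi,\overline\phi\ra,\qquad\phi:=W(\re\rho)\xi .
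$$
The upper bound follows. Write $\phi=\phi'+\phi''$, with $\phi':=\sum_{j\leq k}\pi_j\phi$ and $\phi''=\O(\tau_{k+1})$. By Lemma \ref{flux}, the right-hand side is at least $\frac12\eps^N\|\phi'\|^2-C\|\phi''\|^2-C\tau_0^2\|\phi\|^2$. This gives the lower bound, with a larger $N$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

Let $\mathcal A$ be the ring of germs at $0_+$ of the functions $\Phi(\eps,\eps\ln\eps)$, with $\Phi$ holomorphic near $0\in\C^2$. Let $\HH$ be the set of germs of continuous functions that satisfy a nonzero polynomial equation over $\mathcal A$. The next lemma is a classical fact on Hardy fields (see \cite{Ro}).

\begin{lemma}\label{hardy}
The set $\HH$ is an algebraically closed field, stable under complex conjugation. Each nonzero element is real analytic on some interval $(0,\eps_1)$, and is equivalent to $c\,\eps^p|\ln\eps|^q$ for some $c\neq0$ and $p,q\in\mathbb Q$.
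\end{lemma}

\begin{proof}
For $\mathcal A$, the equivalent is given by the lowest homogeneous part of $\Phi$. So nonzero elements of $\mathcal A$ have no zeros near $0_+$. Apply this to discriminants and resultants. For small $\eps$, the roots of an irreducible polynomial over the fraction field of $\mathcal A$ form simple analytic branches, and the branches of distinct irreducible polynomials do not meet. Every element of $\HH$ is thus one such branch, and $\HH$ is an algebraic closure of the fraction field.

If $f\in\HH$ is real and $c\in\R$, then $f-c$ has a constant sign near $0_+$. Hence $f$ has a limit in $[-\infty,\infty]$. Now let $f\neq0$ satisfy $\sum a_if^i=0$. No nonzero term dominates all the others, so two of them have a ratio with a finite nonzero limit. Thus $|f|$ is comparable to some $\eps^p|\ln\eps|^q\in\HH$, and the quotient of $f$ by this function has a finite nonzero limit.
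\end{proof}

\noindent{\bf Step 1: the infinite neck.} By Proposition \ref{conv} and the Weierstrass preparation theorem, the $m$ zeros of $\det F_0$ are the roots of a monic polynomial over $\mathcal A$. They therefore belong to $\HH$. Two of them are either identical or separated by a power of $\eps$. Fix one of them, $\mu$. By Weierstrass division by this polynomial, the value at $z=\mu(\eps)$ of any convergent scalar function lies in $\HH$.

By \eqref{der}, the anti-Hermitian part of $F_0(z)$ is definite for nonreal $z$, so $\mu$ is real. The matrix $J:=\partial_zF_0(\mu)=I+o(1)$ is positive. Hence the multiplicity of $\mu$ is the dimension of $V:=\ker F_0(\mu)$.

We do linear algebra over the real elements of $\HH$. Ranks over this field are the pointwise ranks for small $\eps$, and positive elements have square roots. Put
$$
V_k:=\{\xi\in V\,;\ \pi_jw(\mu)\xi=0\text{ for all }j<k\}.
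$$
By Proposition \ref{red}, $m_k(\eps)$ is the sum of $\dim V_k$ over the distinct $\mu$.

We claim that $V_k=0$ for large $k$. Otherwise some $\xi\neq0$ lies in all the $V_k$. The $X$-valued function $w(\mu)\xi$ is analytic on an interval $(0,\eps_1)$, and each of its projections vanishes near $0$. It therefore vanishes on the whole interval. Fix a small $\eps$ and let $(f,\psi):=G^-(b\xi,0)$, so that $\psi=0$. The solution in the end piece has zero Cauchy data on the flat section, hence $f=0$ and $b\xi=0$. Then $\xi\cdot u$ has zero Cauchy data on the aperture, and $\xi=0$. This is a contradiction.

Thus $V=\bigoplus_jE_j$, where $E_j$ is the $J$-orthogonal complement of $V_{j+1}$ in $V_j$. Choose a $J$-orthonormal basis of each $E_j$, and an orthonormal basis of the Euclidean complement $V^\perp$.

\smallskip\noindent{\bf Step 2: a dissipative matrix.} Fix $k$ with $E_k\neq0$. For a basis vector $e\in E_j$ with $j\leq k$, set $\phi_e:=\tau_j^{-1}\pi_jW(\mu)e$. These vectors are real and bounded. They lie in a fixed finite-dimensional space, and have coordinates in $\HH$. They are independent, because $\pi_jw(\mu)$ is injective on $E_j$. By Lemma \ref{hardy}, their Gram determinant is bounded below by a power of $\eps$. By Lemma \ref{flux}, the bounded matrix
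$$
\Sigma:=\big(\la S(\mu)\phi_e,\phi_{e'}\ra\big)_{e,e'}
$$
satisfies $\im(\overline x\cdot\Sigma x)\geq\eps^N|x|^2$ for some $N$.

In particular, its block $\Sigma'$ corresponding to $j<k$ has an inverse of norm at most $\eps^{-N}$. Let $\Sigma_k$ be the Schur complement of $\Sigma'$, which acts on $E_k$. For each $x$ we have $\overline x\cdot\Sigma_kx=\overline y\cdot\Sigma y$ for a vector $y$ whose $E_k$-component is $x$. So the eigenvalues $s_i$ of $\Sigma_k$ satisfy
\be\label{si}
\im s_i\geq\eps^N,\qquad|s_i|\leq C\eps^{-N}.
\ee

Since $S$ is regular, $\Sigma$ can be approximated to any order in $\eps$ by matrices over $\HH$. The same is then true of $\Sigma_k$. By the H\"older continuity of the roots of a polynomial, the $s_i$ can be labelled so that $s_i=s'_i+\O(\eps^{N+1})$ with $s'_i\in\HH$. Lemma \ref{hardy}, applied to $\im s_i'$, gives
\be\label{equiv}
\im s_i\sim C_i\,\eps^{p_i}|\ln\eps|^{q_i},\qquad C_i>0 .
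\ee

\smallskip\noindent{\bf Step 3: the zeros of $\det F$.} Let $z=\mu+\tau_k^2\zeta$ with $|\zeta|\leq\eps^{-N-1}$. Then
$$
F_0(z)=F_0(\mu)+\tau_k^2\zeta J+\O(\tau_k^4|\zeta|^2),\qquad W(z)=W(\mu)+\O(\tau_k^2|\zeta|).
$$
Divide the basis vectors of $E_j$ by $\tau_{\min(j,k)}$, and leave those of $V^\perp$ unchanged. Up to $\O(e^{-c/\eps})$, the operator $W(z)$ maps the rescaled vector $e\in E_j$ to $\phi_e$ if $j\leq k$, and maps all the other basis vectors to $0$. Also $\widetilde S(z)=S(\mu)+\O(e^{-c/\eps})$. The matrix of the bilinear form $F(z)$ in the new basis is therefore
$$
F_0(\mu)|_{V^\perp}\ \oplus\ \big(\Sigma+\zeta\,{\bf 1}_{E_k}\big)\ \oplus\ \zeta\,{\bf 1}_{V_{k+1}}\ +\ \O(e^{-c/\eps}).
$$
The determinants of $F_0(\mu)|_{V^\perp}$ and of $\Sigma'$ are bounded below, in modulus, by powers of $\eps$. Hence, up to a nonzero factor independent of $\zeta$, and with a smaller $c$, the function $\det F$ equals
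$$
\zeta^{\dim V_{k+1}}\prod_i(\zeta+s_i)+\O(e^{-c/\eps}).
$$
Apply Rouch\'e's theorem on the components of the union of the discs of radius $e^{-c/(2m\eps)}$ centred at the points $-s_i$. We find $\dim E_k$ resonances
$$
\rho=\mu-\tau_k^2\big(s_i+\O(e^{-c/(2m\eps)})\big).
$$
By \eqref{si} and the separation of the $\mu$'s, different pairs $(\mu,k)$ give different resonances. Their total number is $\sum_\mu\dim V=m$, so all the resonances are obtained. Since $\mu$ is real, \eqref{equiv} proves Theorem \ref{main}.\qed

\begin{remark}\label{ball}\rm
Let $\CC\subset\R^3$ be a ball with a radial neck, and let $D$ be the unit disc centred at $0$. Let $\lambda_0$ have angular momentum $l$, so that $m=2l+1$. By symmetry, $F_0$ is diagonal in the basis with azimuthal factors $\cos d\theta$ and $\sin d\theta$, $0\leq d\leq l$. The corresponding column of $b$ has a leading term proportional to $P=\re(Y_2+iY_3)^d$ or $P=\im(Y_2+iY_3)^d$. By the maximum principle in each wedge, $U_P$ has the sign of $P$. So its trace is not orthogonal to the lowest mode of $D$ with the same azimuthal factor. The numbers $\alpha_{k_j}$ are thus the first positive zeros of the Bessel functions $J_0,J_1,J_1,\dots,J_l,J_l$.
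\end{remark}

\section{Generic cross sections}

Here $\partial\CC$ is only smooth. A nonzero eigenfunction cannot vanish to infinite order at a boundary point (apply \cite{AE} to its product with $e^{\sqrt{\lambda_0}\,t}$, which is harmonic in $(x,t)$). By the equation, its normal derivative cannot do so along the boundary. As in \cite{AO}, we choose the $u_i$ adapted to the order of vanishing. The columns of $b$ are then
$$
\eps^{n/2+d_i}\big(P_i+\O(\eps)\big),\qquad d_1\leq\dots\leq d_m,
$$
where the $P_i$ are linearly independent homogeneous polynomials of degrees $d_i$. They do not depend on $D$. At $\eps=0$, put
$$
\mathsf Q_{ij}:=\la P_i,G^-_{11}P_j\ra,\qquad \mathsf c_i:=\la\varphi_0,G^-_{21}P_i\ra .
$$
The matrix $\mathsf Q$ is positive definite.

For $d\in\{d_1,\dots,d_m\}$, let $Z_d$ be the space of the $x\in\C^m$ such that $x_i=0$ when $d_i>d$, and $(\mathsf Qx)_i=0$ when $d_i<d$. The $x_i$ with $d_i=d$ are coordinates on $Z_d$. In these coordinates, the map $x\mapsto((\mathsf Qx)_i)_{d_i=d}$ is a real symmetric matrix $\mathsf Q_d$ (a Schur complement), and the form $x\mapsto\mathsf c\cdot x$ is a vector $\mathsf c_d$. Define the rational function
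$$
\mathfrak D(\mathsf Q,\mathsf c):=\prod_d\det\big(\mathsf c_d,\ \mathsf Q_d\mathsf c_d,\ \dots,\ \mathsf Q_d^{\dim Z_d-1}\mathsf c_d\big).
$$
It is nonzero exactly when, for each $d$, no eigenvector of $\mathsf Q_d$ is orthogonal to $\mathsf c_d$.

\begin{proposition}\label{crit}
Let $n\geq2$. If $\mathfrak D(\mathsf Q,\mathsf c)\neq0$, all the resonances in $\UU$ satisfy \eqref{old}.
\end{proposition}

Under the hypotheses of \cite{DGM2} one has $m=1$, and $d_1=0$ by Hopf's lemma. The condition then holds by \eqref{kappa}.

\begin{proof}
Let $F(\rho)\xi=0$ with $|\xi|=1$, and let $\lambda:=\re\rho$. By Lemma \ref{width}, $F_0(\lambda)\xi=\O(\tau_0^2)$. Let $x$ be the vector $(\eps^{d_i}\xi_i)_i$ divided by its norm, which is at least $\eps^{d_m}$. With $\beta:=(\lambda_0-\lambda)\eps^{-n}$, we get
$$
(\mathsf Qx)_i=\beta\,\eps^{-2d_i}x_i+o(1).
$$
Let $x^0$ be the limit of $x$ along a sequence $\eps\to0$, and let $d$ be the largest $d_i$ such that $x^0_i\neq0$. Then $\beta\eps^{-2d}$ has a finite limit along this sequence. So $x^0$ lies in $Z_d$ and gives an eigenvector of $\mathsf Q_d$, and therefore $\mathsf c\cdot x^0\neq0$. It follows that $\|\pi_0w(\lambda)\xi\|\geq c\,\eps^{n/2+d_m}$. We conclude by Lemma \ref{width} with $k=0$.
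\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Use the coordinates $y=(Y_1-\nabla g(0)\cdot Y',Y')$. A compactly supported diffeomorphism $\Phi$ of $\R^{n-1}$, acting on $y'$, maps the junction of $D$ onto that of $\Phi(D)$. After pulling back, $U_P$, $\alpha_0$ and $\varphi_0$ depend continuously on $\Phi$, and analytically along analytic families $\Phi_t$. So does $\mathsf Q$. So does $\mathsf c$, by the Green formula
$$
2\alpha_0\mathsf c_i=\int_\Pi\nabla\chi\cdot(U_{P_i}\nabla e-e\nabla U_{P_i}),\qquad e:=e^{\alpha_0(Y_1-C_0)}\varphi_0(Y'),
$$
where $\chi=\chi(y_1)$ equals $0$ for $y_1<1$ and $1$ for $y_1>2$.

The condition $\mathfrak D\neq0$ is thus open. To prove density, it suffices to find one domain isotopic to $D$, not necessarily containing $0$, for which $\mathfrak D\neq0$. Indeed, replace the isotopy $\Phi_t$ by a Bernstein polynomial in $t$ of high degree. Then $\mathfrak D$ is analytic in $t\in[0,1]$ and nonzero at $t=1$, hence nonzero for all small $t>0$. We construct this domain in three steps, writing $P=(P_1,\dots,P_m)^\top$.

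\emph{Points.} By linear independence, there are points $c_1,\dots,c_m$ such that all the matrices $(P_i(c_j))_{i,j\leq l}$ are invertible. Take for the moment $\mathsf Q=\sum_j\delta^jP(c_j)P(c_j)^\top$. The quadratic form of $\mathsf Q_d$ is the minimum of that of $\mathsf Q$ over the coordinates of lower degree. The polynomials of lower degree interpolate arbitrary values at the points $c_j$ with $d_j<d$. So this form is comparable, uniformly as $\delta\to0$, to $\sum_{d_j=d}\delta^j|l_j(x)|^2$, for some independent linear forms $l_j$. By the min-max principle, each $\mathsf Q_d$ has simple spectrum for small $\delta$.

Each eigenvector defines a nonzero polynomial $x\cdot P$, with $x\in Z_d$. Choose a further point $c_0$ at which none of these $m$ polynomials vanishes. The rational function
$$
(a_0,\dots,a_m)\mapsto\mathfrak D\Big(\sum_{j=0}^ma_jP(c_j)P(c_j)^\top,\ P(c_0)\Big)
$$
is then nonzero at $(0,\delta,\dots,\delta^m)$. Hence it is nonzero at some point with $a_0>a_j>0$ for all $j\geq1$.

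\emph{Balls.} Let $D^0$ be the union of the balls of centres $c_j$ and radii $ra_j^{1/n}$. Its ground state is simple and lives in the ball centred at $c_0$. Rescale each ball and its tube to unit size. Then $P_i$ becomes $r^{n/2}a_j^{1/2}(P_i(c_j)+\O(r))$ on the $j$-th ball. The balls interact only through the kernel of $A_-$, which is $\O(|y'-\tilde y'|^{-n})$ and gives off-diagonal blocks of size $\O(r^n)$. So, up to positive factors, $(\mathsf Q,\mathsf c)$ tends to the pair displayed above as $r\to0$; for $\mathsf c$ we use \eqref{kappa}. Since $\mathfrak D$ is homogeneous in each argument, we can fix $r$ such that $\mathfrak D\neq0$ for $D^0$.

\emph{Channels.} As $n-1\geq2$, we can join the balls by thin channels into a smooth topological ball. Attach to it, by one more thin channel, a tiny copy of $D$ along its outer boundary. This gives domains $D^l\supset D^0$ isotopic to $D$, contained in the $1/l$-neighbourhood of the union of $D^0$ and finitely many arcs. The corresponding functions $U_{P_i}$ are bounded in $\dot H^1$. Any weak limit vanishes almost everywhere outside the junction of $D^0$, which is Lipschitz, and is therefore the function $U_{P_i}$ of $D^0$. In the same way, the ground states converge in $L^2$. Thus $(\mathsf Q,\mathsf c)$ converges, and $\mathfrak D\neq0$ for large $l$.
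\end{proof}

\section{A smooth cavity without decay rate}

Let $n\geq3$ be odd, and let $D$ be the unit ball of $\R^{n-1}$ with centre $c=(\frac12,0,\dots,0)$. It is symmetric in $x_n$. Let $\mathcal B$ be a large ball centred at $0$.

We start from a smooth convex cavity which is symmetric in $x_n$, coincides with $\{x_1<0\}$ near $0$, and is close to a box whose strictly longest side is in the direction $x_n$. Its second eigenvalue $\lambda_0$ is simple. The eigenfunction $u$ is odd in $x_n$, and has one sign for $x_n>0$. The lowest Taylor part of $u$ at $0$ is harmonic, odd in $x_1$ and in $x_n$, and of one sign in a quarter space. It is thus not orthogonal to $x_1x_n$ on the sphere, and is a nonzero multiple of $x_1x_n$.

We shall replace the wall near $0$ by graphs $x_1=g(x')$, with $g$ small in $C^3$ and vanishing to infinite order at $0$. By Schauder estimates, the second eigenvalue stays simple and its eigenfunction varies continuously in $C^2$ up to the boundary. So we always have
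$$
\gamma:=\nabla_{x'}\partial_1u(0)\neq0,\qquad u(x_*)>0,
$$
for a fixed interior point $x_*$.

For such a cavity, let $v_\eps$ be the eigenfunction of $\widehat\CC(\eps)$ with eigenvalue $\mu$ close to $\lambda_0$, normalised by $v_\eps(x_*)=1$. Put
$$
a(\eps):=-\eps^{n/2-1}\int_Dv_\eps(C_0\eps,\eps Y')\,\varphi_0(Y')\,dY' .
$$
This function is continuous. It equals $\la\varphi_0,w(\mu)\ra$ times a factor that tends to $1/u(x_*)>0$. For the initial cavity, $a\equiv0$ by symmetry. Since $\kappa$ is radial about $c$, \eqref{kappa} shows that
\be\label{low}
a(\eps)=\O(\eps^{n/2+2})\quad\Longrightarrow\quad\partial_1u(0)=0\ \text{ and }\ \gamma\cdot c=0 .
\ee

\begin{lemma}\label{step}
Assume that $g=0$ near $0$ and that $a(\eps)=\O(\eps^{n/2+p})$, for an integer $p\geq4$. Then one can add to $g$ a smooth function, arbitrarily small in $C^{p-1}$ and supported in an arbitrarily small annulus around $0$, so that $a(\eps)\sim C\eps^{n/2+p+1}$ with $C\neq0$ of prescribed sign.
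\end{lemma}

\begin{proof}
We add $r\,h(x'/r)$, where $h=\sum_{i=0}^{p+1}t_ih_i$ and the functions $h_i\in C_0^\infty(\{1<|Y'|<2\})$ will be chosen later. Write $\eps=\sigma r$.

\emph{Holomorphy in $(\sigma,r,t)$.} As $n$ is odd, $-\Delta-z$ has a fundamental solution $\Phi_z(x)=|x|^{2-n}e(z|x|^2)$ with $e$ entire. Let $y^*$ be the mirror image of $y$ in the wall. Near $(0,0)$, the Green function of the given cavity is
\be\label{green}
\frac{u(x)u(y)}{\lambda_0-z}+\Phi_z(x-y)-\Phi_z(x-y^*)+K(x,y,z).
\ee
Here $K$ is holomorphic near $(0,0,\lambda_0)$, by odd reflection and interior analytic regularity. Taking normal derivatives in \eqref{green}, we see that $A_-$ is holomorphic in $(\eps,z)$, without logarithm.

Let $\omega:=(-1,0)\times\{1<|Y'|<2\}$, and rescale functions by $v\mapsto r^{n/2-1}v(rY)|_\omega$. By \eqref{green} and \eqref{low}:
\begin{itemize}
\item the reduced resolvent becomes an operator $\mathsf R:H^1(\omega)'\to H^1(\omega)$;
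\item $\mathcal Pf$ becomes $\sigma^{n/2}\mathsf Pf$;
\item $u$ becomes $r^{n/2+1}U$, where $U(Y)=r^{-2}u(rY)$;
\end{itemize}
and $\mathsf R$, $\mathsf P$, $U$ are holomorphic in $(\sigma,r,z)$ near $(0,0,\lambda_0)$. At $r=0$, the functions $U$ and $\mathsf Pf$ are harmonic and vanish on the wall, and
$$
U=Y_1\,\gamma\cdot Y',\qquad\partial_1\mathsf Pf(0,Y')=c_n\int_D|Y'-\sigma Z|^{-n}f(Z)\,dZ,\quad c_n\neq0 .
$$

Pull the new cavity back by $x\mapsto x+r\chi(x_1/r)h(x'/r)\,(1,0)$, where $\chi\in C_0^\infty((-1,1))$ and $\chi(0)=1$. After rescaling, this adds to $q_z$ a symmetric form $\mathsf V$ on $H^1(\omega)$, which is holomorphic in $(t,r,z)$ and vanishes at $t=0$. Eliminating $H^1_0\cap u^\perp$, we find that \eqref{form} is increased by the form $\widetilde{\mathsf V}:=\mathsf V(1+\mathsf R\mathsf V)^{-1}$, evaluated on the functions $r^{n/2+1}\xi U+\sigma^{n/2}\mathsf Pf$. In other words, $\lambda_0$, $A_-$ and $b$ are replaced by
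$$
\lambda_0+r^{n+2}\la\widetilde{\mathsf V}U,U\ra,\qquad A_-+\sigma^n\mathsf P^\top\widetilde{\mathsf V}\mathsf P,\qquad \eps^{n/2}r\big(\partial_1U(0,\sigma\,\cdot)+\mathsf P^\top\widetilde{\mathsf V}U\big).
$$
By the implicit function theorem, the new $\mu$ is holomorphic in $(\sigma,r,t)$. Up to a factor with a positive limit as $\eps\to0$, the new amplitude is therefore
$$
\eps^{n/2}\,r\,\mathfrak a(\sigma,r,t),\qquad\mathfrak a=\sum_q\mathfrak a_q(r,t)\,\sigma^q,
$$
where $\mathfrak a$ is holomorphic near the origin and real for real arguments. At $t=0$, the product $r\mathfrak a$ is a function of $\eps=\sigma r$ alone, and it is $\O(\eps^p)$. Hence $\mathfrak a_q(r,0)=\O(r^{p-1})$ for all $q$.

\emph{The differential in $t$.} Let $r=0$ and $f_1:=G^-_{11}(\gamma\cdot Y')$. For harmonic functions $v,v'$ vanishing on the wall, Hadamard's formula gives $\partial_{t_i}\la\mathsf Vv,v'\ra=-\int h_i\,\partial_1v\,\partial_1v'\,dY'$ at $t=0$. Differentiating $\la\varphi_0,G^-_{21}b\ra$, we obtain
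$$
\partial_{t_i}\mathfrak a(\sigma,0,0)=-\int h_i\Psi\,dY',\qquad \Psi:=\partial_1\big(U-\sigma^{n+1}\mathsf Pf_1\big)\ \partial_1\mathsf P\kappa\,\Big|_{Y_1=0}.
$$
The function $\kappa$ is radial about $c$. Since $\gamma\cdot c=0$, the function $f_1$ is $\gamma\cdot(Y'-c)$ times a function radial about $c$. With $\varrho:=|Y'-\sigma c|$, rotation invariance and homogeneity give
$$
\Psi=(\gamma\cdot Y')\sum_{j\geq0}\beta_j\,\sigma^j\varrho^{-n-j},\qquad\beta_0=c_n\int\kappa\neq0 .
$$
Expand the powers of $\varrho$ in Gegenbauer polynomials. The coefficient $\Psi_q$ of $\sigma^q$ is $(\gamma\cdot Y')|Y'|^{-n-q}$ times a polynomial in $c\cdot Y'/|Y'|$. This polynomial has degree exactly $q$, because only $j=0$ contributes to its top coefficient. As $n-1\geq2$, the $\Psi_q$ are nonzero. They have different degrees of homogeneity, so they are linearly independent on the annulus. We can thus choose the $h_i$ such that $\partial_{t_i}\mathfrak a_q(0,0)=\delta_{iq}$ for $i,q\leq p+1$.

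By the implicit function theorem, the system
$$
\mathfrak a_0=\dots=\mathfrak a_p=0,\qquad\mathfrak a_{p+1}=\pm r^p
$$
has a real solution $t=\O(r^{p-1})$. The perturbation is then $\O(r)$ in $C^{p-1}$, and $r\mathfrak a\sim\pm\eps^{p+1}$ as $\eps\to0$ with $r$ fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\CC_4$ be the initial cavity. We construct cavities $\CC_p$ and a decreasing sequence $\eps_p<1/p$, for $p\geq5$, by induction.

Apply Lemma \ref{step} to $\CC_{p-1}$ to obtain $\CC_p$, with $(-1)^pa(\eps)>0$ for small $\eps$. We take the perturbation of norm at most $2^{-p}\delta$ in $C^{p-2}$, with $\delta$ small and fixed. When $p\geq6$, we also take it supported in $\eps_{p-1}D$. Theorem \ref{main} applies to $\CC_p$, with $k_1=0$. Choose $\eps_p$ so small that, for $\CC_p$,
\be\label{seq}
(-1)^pa(\eps_p)>0,\qquad\eps_p\ln|\im\rho(\eps_p)|>-2\alpha_0L-1/p,
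\ee
and that $\rho(\eps_p)$ and $\mu(\eps_p)$ are within $1/p$ of the second eigenvalue of $\CC_p$.

The cavities converge in $C^\infty$ to a cavity $\CC$. The domains $\Omega(\eps)$ and $\widehat\CC(\eps)$ do not depend on the values of $g$ inside $\eps D$. So at $\eps=\eps_p$ they are the same for $\CC$ and for $\CC_p$. Since the eigenvalues converge, \eqref{seq} holds for $\CC$ when $p$ is large. With Lemma \ref{width}, this shows that the upper limit of $\eps\ln|\im\rho|$ is $-2\alpha_0L$.

By continuity, $a$ vanishes somewhere in $(\eps_{p+1},\eps_p)$. At such a point $W(\mu)=\O(\tau_1)$ and $F(\mu)=\O(\tau_1^2)$, so $\rho-\mu=\O(\tau_1^2)$ by \eqref{der}. The lower limit is therefore at most $-2\alpha_1L$.

Finally, the conclusions of \eqref{low} pass to the limit cavity. Hence $w=\eps^{n/2+1}\big(G^-_{21}(\gamma\cdot Y')+o(1)\big)$. By symmetry and the maximum principle, $U_{\gamma\cdot Y'}$ has the sign of $\gamma\cdot Y'$, and so does one of the eigenfunctions of the ball $D$ with eigenvalue $\alpha_1^2$. Thus $\|\pi_1w\|\geq\eps^{n/2+1}/C$, and the lower limit equals $-2\alpha_1L$ by Lemma \ref{width}. Since $\rho(\eps)$ is continuous, every intermediate value is a limit point.
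\end{proof}

\end{document}
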